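\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comp}[thm]{Computation}

\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Dirac series of $E_{7(7)}$: an elementary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

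\begin{abstract}
Ding, Dong and Wei found by computer that the Dirac series of $E_{7(7)}$ consists of $125$ fully supported representations, whose spin lowest $K$-types are u-small, and $2057$ strings. We prove by hand that every Dirac series is a translate of one having one of $36$ infinitesimal characters, and we prove the u-smallness. The argument replaces the sharpened Helgason-Johnson bound and a search through $271379$ infinitesimal characters, and it uses no Hodge theory. It does not replace the enumeration at the $36$ remaining characters, which produces the two integers and which we quote. We also point out a conflict between one entry of that enumeration and the published count for $E_{6(2)}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{Dirac series} of the split group of type $E_7$, meaning its irreducible unitary representations with non-zero Dirac cohomology. They were classified in \cite{DDW} by a large computer search. Our aim is to replace as much of that search as we can by a short argument.

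We first fix notation. Let $G(\bbC)$ be simply connected of type $E_7$, and let $G=E_{7(7)}$ be its split real form. Let $\theta$ be a Cartan involution, $K=G^\theta$, and $\frg=\frk\oplus\frp$ the complexified Cartan decomposition. A maximal torus $T$ of $K$ is a Cartan subgroup of $G$. Fix a system $\Delta_c^+$ of positive compact roots, with half sum $\rho_c$. Let $S_G$ be the spin module for $\frp$. For a $(\frg,K)$-module $\pi$, Parthasarathy's Dirac operator $D$ \cite{Pa1} acts on $\pi\otimes S_G$ and commutes with the spin cover $\widetilde K$ of $K$. Vogan's Dirac cohomology is
$$
H_D(\pi)=\ker D/(\ker D\cap\operatorname{im}D).
$$

\begin{thm}[Huang and Pand\v zi\'c \cite{HP}]\label{thm-HP}
If $\pi$ is irreducible and $\gamma$ is the highest weight of a $\widetilde K$-type of $H_D(\pi)$, then $\pi$ has infinitesimal character $\gamma+\rho_c$.
\end{thm}

Number the simple roots $\alpha_1,\dots,\alpha_7$ as in Bourbaki, and let $\zeta_1,\dots,\zeta_7$ be the fundamental weights. We write a dominant infinitesimal character as $\Lambda=\sum n_i\zeta_i=[n_1,\dots,n_7]$. The \texttt{atlas} parameter $(x,\lambda,\nu)$ of $\pi$ \cite{ALTV,At} includes a $K(\bbC)$-orbit $x$ on the flag variety. This orbit has a support, which we denote by $\supp(\pi)\subseteq\{1,\dots,7\}$. A Dirac series with full support is called \emph{FS-scattered}. The others are grouped into \emph{strings}, along which $x$ and $\nu$ are constant (see Section \ref{sec-strings}). The classification reads as follows.

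\begin{thm}[{\cite[Theorem 1.2]{DDW}}]\label{thm-DDW}
The Dirac series of $E_{7(7)}$ is made up of $125$ FS-scattered representations and $2057$ strings. All spin lowest $K$-types of the FS-scattered representations are u-small.
\end{thm}

Let $\Phi$ be the set of $[n_1,\dots,n_7]\in\{0,1\}^7$ with no zeros at two adjacent nodes of the Dynkin diagram. There are $3\cdot2\cdot5=30$ such vectors with $n_4=1$ and $2\cdot3=6$ with $n_4=0$, so $\#\Phi=36$. Let $\Pi_\Phi$ be the finite set of Dirac series with infinitesimal character in $\Phi$. We write $\pi[\chi]$ for the translate of $\pi$ by a weight $\chi$ (see Section \ref{sec-loc}). Our result, proved without a computer, is the following.

\begin{thm}\label{thm-main}
Let $\pi$ be a Dirac series of $E_{7(7)}$ with infinitesimal character $[n_1,\dots,n_7]$.
\begin{itemize}
\item[(a)] The $n_i$ are integers, and no two adjacent ones vanish.
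\item[(b)] If $i\in\supp(\pi)$, then $n_i\le1$.
\item[(c)] If all $n_i\le 1$, in particular if $\pi$ is FS-scattered, then every spin lowest $K$-type of $\pi$ is u-small.
\item[(d)] For $\pi\in\Pi_\Phi$, put $J(\pi)=\{i\notin\supp(\pi)\mid n_i=1\}$. The representations $\pi[\sum_{i\in J(\pi)}m_i\zeta_i]$, with $\pi\in\Pi_\Phi$ and $m_i\in\bbZ_{\ge0}$, are exactly the Dirac series of $G$, each listed once.
\end{itemize}
\end{thm}

\textbf{This falls short of an independent proof of Theorem \ref{thm-DDW}.} Theorem \ref{thm-main} proves its u-smallness assertion outright, and reduces the rest to listing $\Pi_\Phi$. We have not been able to make that list by hand, and we have not rerun it by machine. We quote the outcome from \cite{DDW} as Computation \ref{comp}, and the integers $125$ and $2057$ rest on it. Remark \ref{rmk-conflict} gives a reason to recheck the second of them.

The remaining calculations of \cite{DDW} become unnecessary. These are the improvement of the Helgason-Johnson bound, the non-unitarity tests at all but $35$ of its $271379$ infinitesimal characters, the analogous searches for each proper support, and the inspection of spin lowest $K$-types.

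Part (b) is not a new fact. It is an instance of the fundamental parallelepiped (FPP) conjecture, a discrete form of which appears in \cite[Conjecture 1.4]{DDH}. That conjecture was proved for $U(p,q)$ by Wong \cite{Wo}, for complex groups by Dong and Wong \cite{DW}, and in general by Davis and Mason-Brown \cite{DMB}. See also Miller \cite{Mi}. The shortest route to Theorem \ref{thm-DDW} known to us so far combines \cite{DMB} with the same enumeration. It therefore depends on mixed Hodge modules and on the unitarity criterion of Davis and Vilonen \cite{DV}. What we add is that, for Dirac series, the Dirac inequality and one Casimir computation are enough.

Our use of the Dirac inequality to exclude neighbouring $K$-types descends from Kumaresan \cite{Ku}, Vogan and Zuckerman \cite{VZ}, and Salamanca-Riba \cite{Sa}. See also \cite{HPV}. The last step of the proof of (b) tensors with a fundamental representation and looks for $\theta$-fixed points in a partial flag variety. That idea is taken from \cite{DMB}, which adapts an argument of \cite{BB}. Part (c) is a case of \cite[Conjecture B]{D17}. The way of counting strings is due to Dong \cite{D21}.

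Section \ref{sec-structure} collects the standard facts we need and proves (a). Section \ref{sec-bound}, the core of the note, proves (b). Section \ref{sec-ds} proves (c) and (d), and derives Theorem \ref{thm-DDW} from the quoted enumeration.

\section{Basic structure of $E_{7(7)}$}\label{sec-structure}

\subsection{Positive root systems}
Let $\Delta=\Delta(\frg,\frt)$, with Weyl group $W$, and let $W_K$ be the Weyl group of $K$. Normalize the invariant form so that $\la\eta,\eta\ra=2$ for every root $\eta$. Then $\la\eta,\delta\ra\le1$ for distinct roots $\eta,\delta$. We have $\theta=\operatorname{Ad}(t_0)$ for an element $t_0\in T$ which is central in $K$.

Let $P\subset\Delta$ be any positive system, \emph{not necessarily containing} $\Delta_c^+$. Write $P_c$ and $P_n$ for its compact and non-compact parts, and $\rho(P)$, $\rho_c(P)$, $\rho_n(P)$ for the half sums of $P$, $P_c$, $P_n$. For a weight $\xi$, let $\{\xi\}$ be its $\Delta_c^+$-dominant conjugate under $W_K$.

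\subsection{PRV component, spin norm and Dirac inequality}
The module $S_G$ is self-dual, and its irreducible summands are those with $P_c$-highest weight $\rho_n(P)$, as $P$ varies. In particular, $\rho_n(P)$ is $P_c$-dominant.

Let $\mu$ be the $P_c$-highest weight of a $K$-type. Tensor this $K$-type with the dual of the summand attached to $P$. By \cite{PRV}, the product has a constituent with highest weight $\{\mu-\rho_n(P)\}$, and this constituent minimizes $\|\cdot+\rho_c\|$. The minimum of $\|\{\mu-\rho_n(P)\}+\rho_c\|$ over all $P$ is the \emph{spin norm} of the $K$-type \cite{D13}. The \emph{spin lowest $K$-types} of $\pi$ are its $K$-types of least spin norm.

Let $\pi$ be irreducible and unitary, with real infinitesimal character $\Lambda$. The Dirac inequality \cite{Pa2} says that
\begin{equation}\label{Dirac}
\|\{\mu-\rho_n(P)\}+\rho_c\|\ge\|\Lambda\|
\end{equation}
for every $P$ and every $P_c$-highest weight $\mu$ of a $K$-type of $\pi$. Moreover, $H_D(\pi)\neq0$ if and only if equality holds for some pair $(\mu,P)$. In that case $\{\mu-\rho_n(P)\}$ occurs in $H_D(\pi)$. See \cite[Section 3.5]{HP2}.

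Now let $\pi$ be a Dirac series, and fix any of its spin lowest $K$-types. Take a pair $(\mu,P)$ for this $K$-type giving equality in \eqref{Dirac}. After moving the pair by $W_K$, we may assume by Theorem \ref{thm-HP} that
\begin{equation}\label{setup}
\gamma:=\mu-\rho_n(P)\ \text{ is $\Delta_c^+$-dominant},\qquad \Lambda=\gamma+\rho_c .
\end{equation}
Choose a positive system $\Delta^+$ for which $\Lambda$ is dominant. It contains $\Delta_c^+$. From now on $\alpha_i$, $\zeta_i$ and $\rho$ refer to $\Delta^+$, and $n_i=\la\Lambda,\alpha_i\ra$.

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
We have $\Lambda=\mu-\rho(P)+(\rho_c(P)+\rho_c)$, and the bracket lies in the root lattice. Hence
\begin{equation}\label{congruence}
\mu\equiv\Lambda-\rho\quad\text{modulo the root lattice},
\end{equation}
and $\Lambda$ is integral. By \eqref{setup}, no compact root is orthogonal to $\Lambda$. If $\alpha_i$ and $\alpha_j$ are adjacent, then one of the roots $\alpha_i$, $\alpha_j$, $\alpha_i+\alpha_j$ is compact. So $n_i$ and $n_j$ cannot both vanish.
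\end{proof}

\subsection{The u-small convex hull}
Following \cite{SV}, a $K$-type is \emph{u-small} if its extremal weights lie in the $W_K$-invariant convex set
$$
R=\sum_{\eta\in P_n}[-1,1]\,\eta .
$$
This set does not depend on $P$. Its support function is $h(\xi)=\sum_{\eta\in P_n}|\la\eta,\xi\ra|$.

\subsection{Support and cohomological induction}\label{sec-loc}
Let $X$ be the flag variety. For an integral weight $\kappa$, let $\caO(\kappa)$ be the associated line bundle, with the convention that dominant weights give globally generated bundles.

Let $\pi$ be irreducible with dominant integral infinitesimal character $\Lambda$. By \cite{BB}, $\pi=\Gamma(X,\caM)$ for a unique irreducible $K(\bbC)$-equivariant $\mathcal D_\Lambda$-module $\caM$. The support of $\caM$ is the closure of the orbit $x$. For $\frb\in x$, the set $\supp(\pi)$ is the smallest $I$ such that the parabolic subalgebra of type $I$ containing $\frb$ is $\theta$-stable. Here the type is the set of simple roots of the Levi factor.

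Let $I\supseteq\supp(\pi)$, and let $\frq=\frl+\fru$ be this $\theta$-stable parabolic subalgebra of type $I$. Let $\caL$ be cohomological induction in degree $\dim(\fru\cap\frk)$. Then $\pi\cong\caL(Z)$ for an irreducible $(\frl,L\cap K)$-module $Z$ with infinitesimal character $\Lambda-\rho(\fru)$. A weight $\chi\in\sum_{i\notin I}\bbZ\zeta_i$ defines a unitary character $\bbC_\chi$ of $L$. If $\Lambda+\chi$ is dominant, put
$$
\pi[\chi]:=\Gamma(X,\caM\otimes\caO(\chi))\cong\caL(Z\otimes\bbC_\chi).
$$
When it is non-zero, $\pi[\chi]$ has the same $x$ and $\nu$ as $\pi$. For these facts see \cite[Proposition 2.2]{DMB} and \cite[Theorem 2.4]{D21}. We write $Z_\pi$ for $Z$ when $I=\supp(\pi)$.

\begin{thm}[\cite{Vog84,DH,D21}]\label{thm-ind}
Let $Z$ be irreducible with infinitesimal character $\Lambda-\rho(\fru)$, where $\Lambda$ is dominant integral.
\begin{itemize}
\item[(i)] If $Z$ is unitary and $H_D(\caL(Z))\neq0$, then $H_D(Z)\neq0$.
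\item[(ii)] Suppose that $n_i>0$ for all $i\notin I$ (the good range). Then $\caL(Z)$ is non-zero and irreducible, and it is a Dirac series of $G$ if and only if $Z$ is a Dirac series of $L$.
\end{itemize}
\end{thm}

The statements on irreducibility and unitarity are \cite[Theorems 1.2 and 1.3]{Vog84}. Those on $H_D$ come from \cite[Theorem B]{DH}: for unitary $Z$, the module $H_D(\caL(Z))$ is obtained from $H_D(Z)$ by Borel-Weil-Bott induction. In the good range no constituent is lost, since every conjugate of $\Lambda$ under the Weyl group of $\frl$ is integral and positive on the roots of $\fru$ \cite[Section 4]{D21}. Note also that $Z$ is a Dirac series of $L$ if and only if $Z\otimes\bbC_\chi$ is.

\section{A bound on the infinitesimal character}\label{sec-bound}

This section proves Theorem \ref{thm-main}(b). Let $\pi$ be a Dirac series, with $\mu,P,\gamma,\Lambda$ as in \eqref{setup}. Suppose that $n_i\ge2$. We must show that $i\notin\supp(\pi)$. Put
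$$
\zeta=\zeta_i,\qquad U=\{\eta\in\Delta\mid\la\eta,\zeta\ra>0\}\subset\Delta^+,
$$
and let $U_n$ be the set of non-compact roots in $U$. The hypothesis says that $\Lambda-2\zeta$ is dominant. Hence
\begin{equation}\label{gap}
\la\Lambda,\eta\ra\ge2\quad\text{and}\quad\la\Lambda-\zeta,\eta\ra\ge1\qquad(\eta\in U).
\end{equation}

\begin{lemma}\label{lem-descent}
\begin{itemize}
\item[(a)] $\la\gamma,\delta\ra\ge\la\zeta,\delta\ra\ge0$ for all $\delta\in\Delta_c^+$.
\item[(b)] $\|\{\gamma-\eta\}+\rho_c\|<\|\Lambda\|$ for all $\eta\in U_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\delta$ is simple for $\Delta_c^+$. If $\delta\notin U$, then $\la\zeta,\delta\ra=0\le\la\gamma,\delta\ra$. If $\delta\in U$, then $\la\gamma-\zeta,\delta\ra=\la\Lambda-\zeta,\delta\ra-1\ge0$ by \eqref{gap}.

(b) By (a), the reflections in the compact roots orthogonal to $\gamma$ fix $\zeta$. So they preserve $U_n$, and they do not change $\{\gamma-\eta\}$. Using them, we may assume that $\la\eta,\delta\ra\le0$ for every $\delta\in\Delta_c^+$ orthogonal to $\gamma$. For the other $\delta\in\Delta_c^+$ we have $\la\gamma,\delta\ra\ge1\ge\la\eta,\delta\ra$. Thus $\gamma-\eta$ is $\Delta_c^+$-dominant. By \eqref{gap},
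$$
\|\{\gamma-\eta\}+\rho_c\|^2=\|\Lambda-\eta\|^2=\|\Lambda\|^2-2\la\Lambda,\eta\ra+2<\|\Lambda\|^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem-mu}
\begin{itemize}
\item[(a)] $\zeta$ is $P$-dominant, so that $U\subset P$.
\item[(b)] $\mu-\zeta$ is $P_c$-dominant.
\item[(c)] $\la\mu+2\rho_c(P),\zeta\ra=\la\Lambda+\rho,\zeta\ra$.
\item[(d)] No $K$-type of $\pi$ has $P_c$-highest weight $\mu-\eta$ with $\eta\in U_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $-\eta$ is a simple root of $P$ for some $\eta\in U$. If $\eta$ is compact, then $s_\eta$ permutes $P_n$. This gives $\la\gamma,\eta\ra=\la\mu,\eta\ra\le0$, contrary to Lemma \ref{lem-descent}(a). If $\eta$ is non-compact, then $P'=s_\eta P$ has $P'_c=P_c$ and $\mu-\rho_n(P')=\gamma-\eta$. By Lemma \ref{lem-descent}(b), the pair $(\mu,P')$ violates \eqref{Dirac}.

(b) Let $\delta\in P_c$. If $\la\zeta,\delta\ra=0$, there is nothing to prove. Otherwise $\delta\in U$ by (a), so $\delta\in\Delta_c^+$. Then $\la\mu-\zeta,\delta\ra=\la\gamma-\zeta,\delta\ra+\la\rho_n(P),\delta\ra\ge0$.

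(c) We have $\mu+2\rho_c(P)=\Lambda+\rho(P)+\rho_c(P)-\rho_c$. Both $P$ and $\Delta^+$ contain $U$. Hence $\rho(P)-\rho$ and $\rho_c(P)-\rho_c$ are orthogonal to $\zeta$.

(d) By Lemma \ref{lem-descent}(b), the pair $(\mu-\eta,P)$ would violate \eqref{Dirac}.
\end{proof}

Let $F$ be the irreducible $G(\bbC)$-module with extremal weight $\zeta$. Write $F=F_0\oplus F_1$, where $F_0$ is the $K$-type generated by the $\zeta$-weight line and $F_1$ is the sum of the other $K$-types. We need two observations.

First, every weight $\kappa$ of $F_1$ differs from $\zeta$ and has $\|\kappa\|\le\|\zeta\|$. Hence $\la\kappa,\zeta\ra<\la\zeta,\zeta\ra$. Second, $t_0$ acts on $F_0$ by a scalar and on $\frp F_0$ by the opposite scalar. Hence $\frp F_0\subseteq F_1$.

We identify $F_0^*$ with the annihilator of $F_1$ in $F^*$. Let $C$ be the Casimir element of $\frg$. It acts by $\|\xi\|^2-\|\rho\|^2$ on modules with infinitesimal character $\xi$.

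\begin{lemma}\label{lem-Casimir}
There is a non-zero $K$-submodule $N\subseteq\pi\otimes F_0^*$ of $\pi\otimes F^*$ on which $C$ acts by $\|\Lambda-\zeta\|^2-\|\rho\|^2$.
\end{lemma}

\begin{proof}
Highest weights in this proof refer to $P_c$. Let $V\subset\pi$ be an irreducible $K$-module with highest weight $\mu$. By Lemma \ref{lem-mu}(b), there is a $K$-type $E$ with highest weight $\mu-\zeta$. Let $\varphi\colon E\otimes F\to V$ be the Cartan product on $E\otimes F_0$, and zero on $E\otimes F_1$. View $\varphi$ also as a map $E\to V\otimes F_0^*$, and let $N$ be its image.

On $\pi\otimes F^*$ we have
$$
C=C\otimes1+1\otimes C+2\Omega_\frk+2\Omega_\frp .
$$
Here $\Omega_\frp=\sum_a Y_a\otimes Y^a$ for dual bases $Y_a$, $Y^a$ of $\frp$, and $\Omega_\frk$ is defined in the same way.

We claim that $\Omega_\frp N=0$. The composite $\Omega_\frp\varphi$ corresponds to the $K$-map
$$
E\otimes F\to\frp V,\qquad e\otimes f\mapsto-\sum_a Y_a\,\varphi(e\otimes Y^af).
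$$
This map vanishes on $E\otimes F_0$, because $\frp F_0\subseteq F_1$. So its image is a quotient of $E\otimes F_1$, and every weight $\xi$ of the image satisfies $\la\xi,\zeta\ra<\la\mu,\zeta\ra$. On the other hand, $\frp V$ is a quotient of $\frp\otimes V$. So each of its highest weights is $\mu-\eta$ for a non-compact root $\eta$. For a highest weight of the image, the inequality forces $\eta\in U_n$. Lemma \ref{lem-mu}(d) excludes this, and the claim follows.

Put $c(\xi)=\la\xi,\xi+2\rho_c(P)\ra$. Since $N$ is a copy of $E$ in $V\otimes F_0^*$, the operator $2\Omega_\frk$ acts on $N$ by
$$
c(\mu-\zeta)-c(\mu)-c(\zeta)=-2\la\mu+2\rho_c(P),\zeta\ra=-2\la\Lambda+\rho,\zeta\ra,
$$
where we used Lemma \ref{lem-mu}(c). Therefore $C$ acts on $N$ by
$$
\|\Lambda\|^2-\|\rho\|^2+\la\zeta,\zeta+2\rho\ra-2\la\Lambda+\rho,\zeta\ra=\|\Lambda-\zeta\|^2-\|\rho\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
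Write $\pi=\Gamma(X,\caM)$, so that $\pi\otimes F^*=\Gamma(X,\caM\otimes F^*)$. The trivial bundle with fibre $F^*$ contains $\caO(-\zeta)$ as the subbundle whose fibre at $\frb$ is the $\frb$-stable line $\ell_\frb$. The quotient has an equivariant filtration by the line bundles $\caO(-\kappa)$, where $\kappa\neq\zeta$ runs over the weights of $F$.

The algebra $\frg$ acts on $\caM\otimes\caO(-\kappa)$ with infinitesimal character $\Lambda-\kappa$. Since $\Lambda-\zeta$ is dominant and $\zeta-\kappa$ is a non-empty sum of positive roots,
$$
\|\Lambda-\kappa\|^2-\|\Lambda-\zeta\|^2=2\la\Lambda-\zeta,\zeta-\kappa\ra+\|\zeta-\kappa\|^2>0 .
$$
By Lemma \ref{lem-Casimir}, $N$ therefore maps to zero in the quotient of $\caM\otimes F^*$ by $\caM\otimes\caO(-\zeta)$. So $N$ consists of sections of $\caM\otimes\caO(-\zeta)$.

Consider the closed set $Y=\{\frb\in X\mid\ell_\frb\subseteq F_0^*\}$. Outside $Y$, the bundle map $\caO(-\zeta)\to\caO\otimes(F^*/F_0^*)$ is locally split injective. It therefore stays injective after tensoring with $\caM$. It also kills $N$, because $N\subseteq\pi\otimes F_0^*$. Hence the sections in $N$ vanish outside $Y$. These sections generate the irreducible equivariant $\mathcal D_{\Lambda-\zeta}$-module $\caM\otimes\caO(-\zeta)$. Thus $\caM$ is supported in $Y$, and $x\subseteq Y$.

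Let $\frb\in x$. Since $t_0$ acts on $F_0^*$ by a scalar, it fixes the line $\ell_\frb$. So the stabilizer of $\ell_\frb$ is $\theta$-stable. This stabilizer is the parabolic subalgebra of type $\{1,\dots,7\}\setminus\{i\}$ containing $\frb$. Hence $i\notin\supp(\pi)$.
\end{proof}

\section{Dirac series of $E_{7(7)}$}\label{sec-ds}

\subsection{FS-scattered representations}
By parts (a) and (b) of Theorem \ref{thm-main}, every FS-scattered representation belongs to $\Pi_\Phi$.

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
Take $\mu,P,\gamma$ as in \eqref{setup} for the given spin lowest $K$-type. We have $\mu=\gamma+\rho_n(P)$ and $\rho_n(P)\in\frac12R$. So it suffices to show that $\gamma\in\frac12R$, that is, that $\la\gamma,\xi\ra\le\frac12h(\xi)$ for every real $\xi$.

Replacing $\xi$ by $\{\xi\}$ does not change the right side and does not decrease the left side. So we may assume that $\xi$ is dominant for a positive system $Q\supset\Delta_c^+$. Let $\Lambda_Q$ be the $Q$-dominant conjugate of $\Lambda$ under $W$. Since all $n_i\le1$, the weight $\rho(Q)-\Lambda_Q$ is $Q$-dominant. Hence $\la\Lambda,\xi\ra\le\la\Lambda_Q,\xi\ra\le\la\rho(Q),\xi\ra$, and
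$$
\la\gamma,\xi\ra\le\la\rho(Q)-\rho_c,\xi\ra=\la\rho_n(Q),\xi\ra=\tfrac12h(\xi).\qedhere
$$
\end{proof}

\subsection{String representations}\label{sec-strings}

\begin{proof}[Proof of Theorem \ref{thm-main}(d)]
Let $\pi\in\Pi_\Phi$, and let $\chi=\sum_{i\in J(\pi)}m_i\zeta_i$ with $m_i\geq0$. Take $I$ to be the complement of $J(\pi)$. Then $\pi=\caL(Z)$ and $\pi[\chi]=\caL(Z\otimes\bbC_\chi)$ are both in the good range. By Theorem \ref{thm-ind}(ii), $\pi[\chi]$ is a Dirac series.

Conversely, let $\pi'$ be a Dirac series with infinitesimal character $[n_1,\dots,n_7]$. By part (b), the set $I=\{i\mid n_i\le1\}$ contains $\supp(\pi')$. Put $\chi=\sum_{i\notin I}(n_i-1)\zeta_i$. The same argument shows that $\pi=\pi'[-\chi]$ is a Dirac series. It lies in $\Pi_\Phi$ by part (a), and $\pi'=\pi[\chi]$. The weight $\chi$ is forced by the $n_i$, and then $\pi$ is determined by the uniqueness of $\caM$.
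\end{proof}

Call $\pi\in\Pi_\Phi$ a \emph{base point} if it is not fully supported and $n_i=1$ for all $i\notin\supp(\pi)$. The \emph{string} through $\pi$ consists of the Dirac series of the form $\pi[\sum_{i\notin\supp(\pi)}m_i\zeta_i]$ with all $m_i\ge-1$. It is infinite by Theorem \ref{thm-main}(d), and distinct base points give disjoint strings. Let $N(I)$ be the number of base points with support $I$. Then there are $\sum_I N(I)$ strings. This is the count defined in \cite[Section 5]{D21} and used in \cite{DDW}.

\begin{lemma}\label{lem-string}
Let $\pi$ be a Dirac series which is not fully supported. If $Z_\pi$ is unitary, then $\pi$ lies in a string.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-ind}(i), $Z_\pi$ is a Dirac series of $L$. Put $\chi=\sum_{i\notin\supp(\pi)}(n_i-1)\zeta_i$. By Theorem \ref{thm-ind}(ii), $\pi[-\chi]$ is a Dirac series. It is a base point by Theorem \ref{thm-main}(a) and (b), and its string contains $\pi$.
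\end{proof}

It remains to list $\Pi_\Phi$. For each of the $36$ characters $\Lambda\in\Phi$, one lists the irreducible modules and keeps the unitary ones, using the algorithm of \cite{ALTV}. One then keeps those containing a $K$-type of spin norm $\|\Lambda\|$. By Theorem \ref{thm-main}(c), only the finitely many u-small $K$-types need to be examined. This is the step that we quote and do not prove.

\begin{comp}[{\cite[Section 4 and Appendix]{DDW}}]\label{comp}
The set $\Pi_\Phi$ has the following properties.
\begin{itemize}
\item[(1)] It has $125$ fully supported members.
\item[(2)] The numbers of base points with support of size $0,1,\dots,6$ are $72$, $140$, $210$, $323$, $454$, $496$, $362$.
\item[(3)] $Z_\pi$ is unitary for each member $\pi$ which is not fully supported.
\end{itemize}
\end{comp}

\begin{proof}[Proof of Theorem \ref{thm-DDW}, given Computation \ref{comp}]
All FS-scattered representations lie in $\Pi_\Phi$, so there are $125$ of them by (1). Their spin lowest $K$-types are u-small by Theorem \ref{thm-main}(c).

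Any other Dirac series is $\pi[\chi]$ for some $\pi\in\Pi_\Phi$ which is not fully supported, by Theorem \ref{thm-main}(d). The module $Z_{\pi[\chi]}=Z_\pi\otimes\bbC_\chi$ is unitary by (3). So $\pi[\chi]$ lies in a string by Lemma \ref{lem-string}. The numbers in (2) add up to $2057$.
\end{proof}

The numbers $N(I)$ can also be read off from smaller groups, which gives a check on (2). Write $N_{\rm FS}(L')$ for the number of fully supported Dirac series of a group $L'$.

\begin{prop}\label{prop-Levi}
For every proper subset $I$, we have $N(I)=\sum_{\frq}N_{\rm FS}(L')$. Here $\frq$ runs over the $K(\bbC)$-classes of $\theta$-stable parabolic subalgebras of type $I$, and $L'$ is the derived group of the corresponding Levi subgroup $L$.
\end{prop}

\begin{proof}
By Section \ref{sec-loc} and Theorem \ref{thm-main}(b), the base points with support $I$ correspond to pairs $(\frq,Z)$. Here $Z$ is a fully supported Dirac series of $L$ with infinitesimal character $\Lambda-\rho(\fru)$, where $\Lambda$ is dominant integral and $n_i=1$ for $i\notin I$. Such a $Z$ restricts to a fully supported Dirac series of $L'$.

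Conversely, let $Z'$ be a fully supported Dirac series of $L'$. Its infinitesimal character prescribes the $n_i$ for $i\in I$, and hence $\Lambda$. The proof of Theorem \ref{thm-main}(a) applies to $L'$. So $\Lambda$ is integral, and by \eqref{congruence} the center of $L'$ acts on $Z'$ by the restriction of the character $\Lambda-\rho$ of $T$. The connected group $L$ is the product of $L'$ and its own center. Hence $Z'$ extends to exactly one $Z$ with infinitesimal character $\Lambda-\rho(\fru)$.
\end{proof}

\begin{rmk}\label{rmk-conflict}
Take $I=\{1,\dots,6\}$. The classes of $\frq$ correspond to the $W_K$-orbits on the $56$ weights in $W\zeta_7$. There are two such orbits, the weights of $\wedge^2\bbC^8$ and those of its dual. For both, $\frl\cap\frk$ has type $A_1+A_5$, so $L'=E_{6(2)}$. By \cite[Theorem 1.3]{D21}, $N_{\rm FS}(E_{6(2)})=56$. Proposition \ref{prop-Levi} then gives $N(I)=112$.

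However, Section 4.2 of the arXiv version of \cite{DDW} prints $110$ for this support, and $112$ for the support $\{2,\dots,7\}$. If these two entries were interchanged in print, the total $2057$ is unaffected. Otherwise one of the two computations contains an error. If the entry $110$ is the only wrong one, then there are $2059$ strings. We cannot decide between these possibilities. Theorem \ref{thm-main} does not depend on the answer.
\end{rmk}

\end{document}
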